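\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\av}{\mathsf{Av}}
\newcommand{\p}[1]{\mathbf{#1}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\HHH}{\mathcal{H}}

\title{A short enumeration of the permutation class Av(4213,2143)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bevan's formula for the generating function of the permutations that avoid $\p{4213}$ and $\p{2143}$. Classifying these permutations by their last entry yields a single three-term linear recurrence, which we solve by hand. Omitting one case of the argument enumerates the subclass that also avoids $\p{2413}$.
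\end{abstract}

\section{Introduction}

The class $\DDD=\av(\p{4213},\p{2143})$ was first enumerated by Bevan~\cite[Theorem~9]{Bevan}, who found its generating function to be
\[
D(z)=\frac{(1-2z)\big({-}1+5z-7z^2+2z^3+(1-z)\sqrt{1-6z+5z^2}\,\big)}{1-10z+24z^2-20z^3+4z^4}.
\]
We reprove this formula (Theorem~\ref{thmD}), starting from the observation that both forbidden patterns are obtained from $\p{213}$ by inserting a $\p4$ somewhere before the $\p3$.

For the basic vocabulary of permutation classes, see Vatter's survey~\cite{Vatter}. Our permutations are non-empty, and $z$ marks length. The generating function of a set is denoted by the corresponding italic letter.

Bevan's proof places $\DDD$ inside a generalised grid class with three cells, characterises the griddings that avoid $\p{2143}$, and selects a canonical gridding for each permutation. These griddings are described by eight structural equations for decorated plane trees, and the solution is simplified by computer algebra. The class has since been enumerated automatically by the Combinatorial Exploration framework of Albert, Bean, Claesson, Nadeau, Pantone \& Ulfarsson~\cite{CE}. It appears in their database~\cite{PermPAL} under its complement, $\av(\p{1342},\p{3412})$.

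The proof given here needs no global description of the class and no machine computation. We determine which last entries are possible (Proposition~\ref{propLast}), and read off one recurrence (Proposition~\ref{propRec}). The key point is that, apart from two easy cases, the last entry forces the permutation to consist of an arbitrary member of $\DDD$ lying above and between two increasing sequences.

The general techniques are standard. Adding one entry at a time is the idea behind generating trees (see West~\cite{West}), and Proposition~\ref{propKernel} below is an elementary form of the kernel method (see Banderier et al.~\cite{Kernel}). The closest precedent that we know for our bookkeeping is the work of Bloom \& Burstein~\cite{BB} on other subclasses of $\av(\p{2143})$. After taking inverses, our index $k$ is a lower bound on their number of \emph{leading maxima}, and case~(b) of Proposition~\ref{propLast} is an instance of their \emph{extraction}. They also single out the permutations that do not begin with~$1$.

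Section~\ref{sectD} contains the enumeration of $\DDD$. In Section~\ref{sectH}, which is not needed for the main theorem, we recover two further known results. Section~\ref{sectQ} poses a question.

We require one fact about formal power series. Throughout, let
\[
R=\sqrt{1-6z+5z^2}=\sqrt{(1-z)(1-5z)}
\qquad\text{and}\qquad
T=\frac{1-z-R}{2(1-z)} .
\]
Thus $T$ has no constant term, and $T(1-T)=z/(1-z)$.

\begin{prop}\label{propKernel}
Let $Y_0,Y_1,\ldots$ be formal power series such that $z^k$ divides $Y_k$ and
\[
(1-z)(Y_k-Y_{k+1})=zY_{k-1}\qquad\text{for all }k\geqslant1 .
\]
Then $Y_1=TY_0$.
\end{prop}

\begin{proof}
The recurrence can be written as $Y_{k+1}-TY_k=(1-T)(Y_k-TY_{k-1})$, so
\[
Y_{k+1}-TY_k=(1-T)^k(Y_1-TY_0).
\]
The left side is divisible by $z^k$, and $1-T$ is invertible. Hence $Y_1-TY_0$ is divisible by every power of $z$, and so is zero.
\end{proof}

\section{Av(4213,2143)}\label{sectD}

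Write a permutation as a word $\pi=\sigma v$, where $v$ is its last entry. We call an entry \emph{low} if it is less than $v$, and \emph{high} if it is greater than $v$.

\begin{prop}\label{propLast}
The permutation $\pi=\sigma v$ belongs to $\DDD$ if and only if at least one of the following holds:
\begin{itemize}\itemsep0pt
\item[(a)] $\sigma$ avoids both patterns and has no high entries;
\item[(b)] $\sigma$ avoids both patterns and its low entries are in increasing order;
\item[(c)] $\sigma=\alpha\beta\gamma$, where $\alpha$ and $\gamma$ are increasing words of low entries, and $\beta$ is a word of high entries that avoids both patterns.
\end{itemize}
\end{prop}

\begin{proof}
An occurrence of $\p{4213}$ or $\p{2143}$ ending at $v$ consists of $v$, an inversion formed by two low entries, and a high entry that is not positioned between those two. Hence each of (a) and~(b) implies that $\pi\in\DDD$.

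Suppose that (c) holds, and consider where the $\p1$ of an occurrence of either pattern could lie. It is not in $\alpha$, since the $\p2$ precedes it. It is not in $\beta$, since all four entries would then be high. So it is in the increasing word $\gamma v$, and hence so is the $\p3$. The $\p2$ is then low, and must be in $\alpha$. But now the $\p4$ can neither precede the $\p2$ nor lie between the $\p1$ and the $\p3$. Thus $\pi\in\DDD$.

Conversely, suppose that $\pi\in\DDD$ and that (a) and (b) both fail. Then there is a high entry, and the subsequence of low entries has a descent. By the first sentence of the proof, every descent of this subsequence has all the high entries between its two terms. So there is only one such descent, and (c) holds.
\end{proof}

For $k\geqslant0$, let $\AAA_k$ be the set of permutations in $\DDD$ whose first entry exceeds $k$ and in which $1,2,\ldots,k$ appear in increasing order. Note that $\AAA_{k+1}\subseteq\AAA_k$, and that every member of $\AAA_k$ has length greater than $k$. We also write
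\[
K=\frac{D}{1-2z}.
\]

\begin{prop}\label{propRec}
We have $A_0=D$ and $A_1=(1-z)D-z$, and, for $k\geqslant1$,
\begin{equation}\label{eqRec}
(1-z)(A_k-A_{k+1})=zA_{k-1}+z^{k+2}K .
\end{equation}
\end{prop}

\begin{proof}
By definition, $\AAA_0=\DDD$. Neither pattern begins with $\p1$, so the members of $\DDD$ that begin with $1$ are counted by $z+zD$. The others make up $\AAA_1$.

Now let $k\geqslant1$. The set $\EEE_k=\AAA_k\setminus\AAA_{k+1}$ consists of the members of $\AAA_k$ in which $k+1$ precedes $k$. Let $\pi\in\EEE_k$ have length $n$ and last entry $v$. Since $1,\ldots,k-1$ and $k+1$ all precede $k$, none of them is last. This leaves three disjoint cases.

\begin{itemize}
\item[(i)] $v=k$. Deleting $v$ and decreasing each high entry by one gives a member of $\AAA_{k-1}$. By Proposition~\ref{propLast}(b), this can be reversed for every member of $\AAA_{k-1}$. The contribution is $zA_{k-1}$.

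\item[(ii)] $v=n$. Deleting $v$ gives a member of $\EEE_k$. By Proposition~\ref{propLast}(a), this can be reversed for every member of $\EEE_k$. The contribution is $zE_k$.

\item[(iii)] $k+2\leqslant v<n$. There is a high entry, and the low entries $k+1$ and $k$ form an inversion. So Proposition~\ref{propLast}(c) holds, with $k+1$ in $\alpha$. Since $\alpha$ is increasing and its first entry exceeds $k$, we have
\[
\pi\;=\;\underbrace{(k+1)\,\alpha'}_{\alpha}\;\;\beta\;\;\underbrace{1\,2\cdots k\;\gamma'}_{\gamma}\;\;v .
\]
Here the values strictly between $k+1$ and $v$ are shared between the increasing words $\alpha'$ and $\gamma'$, and $\beta$ is a member of $\DDD$ with $v$ added to each entry. Conversely, by Proposition~\ref{propLast}(c), every permutation of this form is in $\EEE_k$. The entries $1,\ldots,k+1$ and $v$ give a factor $z^{k+2}$, the shared values give $\sum_{m\geqslant0}(2z)^m$, and $\beta$ gives $D$. The contribution is $z^{k+2}K$.
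\end{itemize}
Thus $E_k=zA_{k-1}+zE_k+z^{k+2}K$, which is~\eqref{eqRec}.
\end{proof}

It remains only to solve the recurrence.

\begin{thm}[{Bevan~\cite[Theorem~9]{Bevan}}]\label{thmD}
The permutations avoiding $\p{4213}$ and $\p{2143}$ are counted by
\[
D(z)=\frac{(1-2z)\big({-}1+5z-7z^2+2z^3+(1-z)\sqrt{1-6z+5z^2}\,\big)}{1-10z+24z^2-20z^3+4z^4}.
\]
\end{thm}

\begin{proof}
To absorb the last term of~\eqref{eqRec}, let $Y_k=(2-z)A_k+z^{k+1}K$. This is divisible by $z^k$, and for $k\geqslant1$,
\[
(1-z)(Y_k-Y_{k+1})-zY_{k-1}=\big(z(2-z)+(1-z)^2-1\big)z^{k+1}K=0 .
\]
So $Y_1=TY_0$, by Proposition~\ref{propKernel}. Putting $D=(1-2z)K$ in the values of $A_0$ and $A_1$ gives
\[
Y_0=2(1-z)^2K
\qquad\text{and}\qquad
Y_1=(2-7z+8z^2-2z^3)K-z(2-z).
\]
Since $TY_0=\big((1-z)^2-(1-z)R\big)K$, it follows that
\begin{equation}\label{eqK}
\big((1-z)R+P\big)K=z(2-z),\qquad\text{where }P=1-5z+7z^2-2z^3 .
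\end{equation}
Finally, multiply both sides by $(1-z)R-P$, and use the identity
\[
(1-z)^3(1-5z)-P^2=z(2-z)(1-10z+24z^2-20z^3+4z^4).
\]
The result is $(1-10z+24z^2-20z^3+4z^4)K=(1-z)R-P$, which is the required formula because $D=(1-2z)K$.
\end{proof}

The series begins $z+2z^2+6z^3+22z^4+88z^5+366z^6+1556z^7+\cdots$. Its coefficients form sequence A165537 of the OEIS~\cite{OEIS}.

\section{Av(4213,2413,2143)}\label{sectH}

The subclass $\HHH=\av(\p{4213},\p{2413},\p{2143})$ was enumerated, in a symmetric form, by Bloom \& Burstein~\cite{BB}. In~\cite{Bevan}, its analysis is the first stage in the enumeration of $\DDD$. Here it is a by-product.

\begin{prop}[{\cite{BB}; see also~\cite[Proposition~5]{Bevan}}]\label{propH}
The class $\HHH$ is counted by
\[
H(z)=\frac{z}{1-z-T}=\frac{(1-z)(1-2z)-R}{2z(2-z)} .
\]
\end{prop}

\begin{proof}
The pattern $\p{2413}$ is the third and last way of inserting a $\p4$ into $\p{213}$ before the $\p3$. So $\sigma v\in\HHH$ if and only if $\sigma$ avoids all three patterns and either has no high entries or has its low entries in increasing order. The proof of Proposition~\ref{propRec} therefore applies to the sets $\AAA_k\cap\HHH$, with case~(iii) empty. Proposition~\ref{propKernel} then gives $(1-z)H-z=TH$, which is the first expression. Rationalising its denominator gives the second.
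\end{proof}

Substituting $R=(1-z)(1-2z)-2z(2-z)H$ into~\eqref{eqK} and cancelling $2-z$, we obtain $\big((1-2z)^2-2z(1-z)H\big)K=z$. The two classes are thus related by
\begin{equation}\label{eqDH}
D=\frac{z}{1-\Phi},\qquad\text{where }\ \Phi=2z+\frac{2z(1-z)}{1-2z}\,H .
\end{equation}
This accounts for Bevan's discovery that most large members of $\DDD$ lie in $\HHH$.

\begin{cor}[{\cite[Corollary~10(i)]{Bevan}}]
Among the members of $\DDD$ of length $n$, the proportion that avoid $\p{2413}$ converges to $\frac{121}{216}$.
\end{cor}

\begin{proof}
We use the following case of singularity analysis~\cite[Corollary~VI.1]{FS}. Suppose that $f$ is analytic in a disc $|z|<r$ slit along $[\frac15,r)$, where $r>\frac15$, and that $f(z)-f(\frac15)\sim-b\sqrt{1-5z}$ as $z\to\frac15$ in this domain, with $b\neq0$. Then $[z^n]f\sim\frac{b}{2\sqrt\pi}\,5^nn^{-3/2}$.

By Proposition~\ref{propH}, this applies to $H$, with $H(\frac15)=\frac23$ and $b=\frac{5\sqrt5}{9}$. The series $\Phi$ has non-negative coefficients and $\Phi(\frac15)=\frac{34}{45}$. So $|\Phi|<1$ for $|z|\leqslant\frac15$, and by continuity also in a slightly larger slit disc. By~\eqref{eqDH}, the same result therefore applies to $D$, with $b$ multiplied by
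\[
\frac{z}{(1-\Phi)^2}\cdot\frac{2z(1-z)}{1-2z}\,\bigg|_{z=1/5}
=\frac15\Big(\frac{45}{11}\Big)^{2}\frac{8}{15}=\frac{216}{121}. \qedhere
\]
\end{proof}

\section{Questions}\label{sectQ}

Our derivation of~\eqref{eqDH} is algebraic. Since $\Phi$ has non-negative integer coefficients, the identity suggests that a member of $\DDD$ can be built from a single point by a sequence of independent steps.

\begin{quest}
Is there a direct decomposition of the permutations in $\DDD$ that explains the equation $D=z+2zD+\frac{2z(1-z)}{1-2z}HD$?
\end{quest}

\end{document}
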